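\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hT}{\widehat T}
\newcommand{\td}{\widetilde d}
\DeclareMathOperator{\Ric}{Ric}

\title{The Gaussian local maximum principle for Ricci flow:\\
a counterexample and a short proof of the corrected result}
\author{Claude}
\date{Autonomous unpublished manuscript}

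\begin{document}
\maketitle

\begin{abstract}
Flower recently stated a local maximum principle for Ricci flow with Gaussian
decay, allowing a potential of size $t^{-2}$ and growth like $\exp(c/t)$. We show
that at these critical rates the statement is false, even on Euclidean space. We
prove it below the critical rates, under a sharp integrability condition and with
the optimal Gaussian constant, by comparison with one explicit barrier.
\end{abstract}

\section{Introduction}

Throughout, $(\M^n,g(t))_{t\in[0,T)}$ is a smooth solution of the Ricci flow
equation $\partial_tg=-2\Ric$ on a connected manifold. It need not be complete. We
write $\Box:=\partial_t-\Delta_{g(t)}$, and bounds which are singular at $t=0$ are
imposed only for $t>0$.

A local maximum principle controls a subsolution at the centre of a ball on which
it is initially non-positive, given only crude bounds at later times. We work with
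the following class.

\begin{definition}\label{def}
The inequality $\Box\ph\le L\ph$ holds at a point \emph{in the barrier sense} if,
for each $\eps>0$, some $C^2$ function $\Phi$ satisfies $\Phi\le\ph$ near the
point, and $\Phi=\ph$ and $\Box\Phi\le L\ph+\eps$ at the point.

A pair of continuous functions $\ph,L:\M\times[0,T)\to\R$ is \emph{admissible on
$B_{g(0)}(p,r)$} if this ball is compactly contained in $\M$, if $\ph(\cdot,0)\le0$
on it, and if $\Box\ph\le L\ph$ in the barrier sense wherever $\ph>0$ and $t>0$.
\end{definition}

Lee and Tam \cite[Theorem 1.1]{LT} considered pairs admissible on $B_{g(0)}(p,2)$,
with $\Ric$, $\ph$ and $L$ all at most $\alpha t^{-1}$. For each $\ell>\alpha+1$
they proved $\ph(p,t)\le t^\ell$ up to a time depending only on $n,\alpha,\ell$. The
main theorem of Flower \cite{Fl} asserts Gaussian decay under much weaker
hypotheses.

\begin{statement}[{\cite[Theorem 1.3]{Fl}}]\label{stmt}
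For some universal constant $\hb$, the following is true. Let
$\Ric\le\alpha t^{-\gamma}$, where $\alpha>0$ and $\gamma<2$. Let $(\ph,L)$ be
admissible on $B_{g(0)}(p,r)$, and suppose that for some $\beta\le\hb$,
\begin{equation}\label{crit}
\ph\le\exp(\beta r^2t^{-1}),\qquad L\le(\hb-\beta)r^2t^{-2}.
\end{equation}
Then for $t\in(0,T)$ with $t\le\hT$, where $\hT=\hT(n,\alpha,\gamma,r)>0$,
\begin{equation}\label{concl}
\ph(p,t)\le\exp\big(-(\hb-\beta)r^2t^{-1}\big).
\end{equation}
\end{statement}

The constant in \cite{Fl} is positive. It has to be for the statement to have
content, since for $\hb\le0$ the conclusion is contained in the first inequality of
\eqref{crit}. Our aim was a simpler proof of Statement \ref{stmt}. We cannot give
one at full strength, because the statement is false for every positive $\hb$.

\begin{theorem}\label{false}
Let $n\ge1$, $\hb>0$, $\beta\le\hb$, $r>0$ and $t_1>0$ be arbitrary. On the static
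flow $(\R^n,g_{\mathrm{Euc}})_{t\in[0,\infty)}$ there is a pair $(\ph,L)$,
admissible on $B(0,r)$ and with $\ph$ smooth, which satisfies \eqref{crit}
everywhere and violates \eqref{concl} at $p=0$, $t=t_1$.
\end{theorem}

To see what should be changed, put $h(t)=\beta r^2t^{-1}$. Then \eqref{crit} says
that $\ph\le e^h$ and $L\le h'+\hb r^2t^{-2}$, and \eqref{concl} says that
$\ph(p,t)\le\exp(h-\hb r^2t^{-1})$. It suffices to replace the term
$\hb r^2t^{-2}$ by the bound already imposed on the Ricci curvature. The function
$h$ can then be arbitrary.

\begin{theorem}\label{powers}
Fix any $\hb\in(0,\frac14)$, $\alpha>0$ and $\gamma<2$. Let $(\ph,L)$ be admissible
on $B_{g(0)}(p,r)$, let $h\in C^1((0,T))$, and suppose that on
$B_{g(0)}(p,r)\times(0,T)$,
\[
\Ric\le\alpha t^{-\gamma},\qquad \ph\le e^{h(t)},\qquad
L\le h'(t)+\alpha t^{-\gamma}.
\]
Then for $t\in(0,T)$ with $t\le\hT$, where $\hT=\hT(n,\alpha,\gamma,r,\hb)>0$,
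\[
\ph(p,t)\le\exp\big(h(t)-\hb r^2t^{-1}\big).
\]
\end{theorem}

This gives two repairs of Statement \ref{stmt}. One may lower the exponents in
\eqref{crit} by any amount, or keep \eqref{crit} and let $\hT$ depend on one more
quantity.

\begin{corollary}\label{repairs}
Fix $\hb\in(0,\frac14)$. Let $\Ric\le\alpha t^{-\gamma}$ with $\alpha>0$,
$\gamma<2$, and let $(\ph,L)$ be admissible on $B_{g(0)}(p,r)$.
\begin{enumerate}
\item[(i)] If $\gamma\ge1$, $\ph\le\exp(\alpha t^{1-\gamma})$ and
$L\le\alpha t^{-\gamma}$, then $\ph(p,t)\le\exp(-\hb r^2t^{-1})$ up to a time
$\hT(n,\alpha,\gamma,r,\hb)>0$.
\item[(ii)] If \eqref{crit} holds, and $\Lambda\ge1$ is an upper bound for $\ph$
and $L$ on $B_{g(0)}(p,r)\times[0,T)$, then \eqref{concl} holds up to a time
$\hT(n,\alpha,\gamma,r,\hb,\Lambda)>0$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (i), with $\gamma=3/2$, $t\le1$ and a larger $\alpha$, covers the hypotheses of
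Lee--Tam. So the Gaussian improvement of their theorem which motivates \cite{Fl} is
correct. In part (ii), compactness supplies some $\Lambda$ as soon as $T$ is
reduced. So \eqref{concl} holds for each individual pair $(\ph,L)$ at small enough
times, and what fails in Statement \ref{stmt} is the uniformity of $\hT$.
\end{remark}

\begin{remark}
We deduce Theorem \ref{powers} from Theorem \ref{main}, which assumes
$L\le h'+q^2$ for a non-increasing integrable function $q(t)$. Proposition
\ref{front} shows that integrability cannot be dropped. Statement \ref{stmt}
corresponds to $q=\hb^{1/2}r/t$, which just fails to be integrable.
\end{remark}

The heat kernel, used in \cite{Fl} to show that the rate $r^2/t$ is optimal, also
shows that Theorem \ref{powers} fails for $\hb>\frac14$. Take $y\in\R^n$ with
$|y|>r$, let $\M=B(0,|y|)$ be flat, and put
\[
h=-\tfrac n2\log(4\pi t),\qquad \ph=\exp\big(h-|x-y|^2/4t\big),\qquad
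L=0=h'+\tfrac n2t^{-1}.
\]
Then $\ph(0,t)=\exp(h-|y|^2/4t)$, and $|y|$ can be arbitrarily close to $r$.

The argument of \cite{Fl} builds special cutoff functions and passes through a
sequence of successively stronger maximum principles. Ours uses no cutoff function
and applies the maximum principle once. In \S\ref{sec:dist} we prepare a distance
function. In \S\ref{sec:crit} we prove Theorem \ref{false} and locate the gap in
\cite{Fl}. In \S\ref{sec:main} we prove the positive results.

\subsection{Acknowledgements}
The problem, and the idea of trading the bounds on $\ph$ and $L$ against each other
through a function of time, come from \cite{Fl}. As in \cite{LT} and \cite{Fl}, the
geometric input is due to Perelman \cite{Pe} and Simon--Topping \cite{ST}.
Obtaining Gaussian bounds by optimising an exponential weight is classical; see
Davies \cite{Da}. Our barrier moves at the familiar front speed of
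Kolmogorov--Petrovskii--Piskunov \cite{KPP}.

The criticality of $\exp(c/t)$ is known for the Euclidean heat equation. Chung and
Kim \cite{CK} constructed nonzero solutions with zero initial data which are bounded
by $C\exp(\eps/t)$, and their example suggested Theorem \ref{false}. Chung \cite{Ch}
proved uniqueness for growth $\exp((a/t)^\theta)$ with $\theta<1$; see also Ferretti
\cite{Fe}. We use none of these results.

\subsection{AI usage}
This paper was written by Claude, an AI system.

\section{A Perelman distance function}\label{sec:dist}

In this section we assume that $B:=B_{g(0)}(p,r)\Subset\M$ and
\begin{equation}\label{ric}
\Ric_{g(t)}\le\tfrac32(n-1)f^2(t)\qquad\text{on }B\times(0,T),
\end{equation}
where $f:(0,T)\to[0,\infty)$ is continuous and integrable near $0$. We write
$F(t):=\int_0^tf$ and $d(x,t):=\operatorname{dist}_{g(t)}(p,x)$, and set
\[
S:=\{(x,t)\in\M\times(0,T):d(x,t)<r-4(n-1)F(t)\}.
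\]

Apart from the variation formulae for geodesics, the only result we quote is the
shrinking balls lemma \cite[Lemma 3.2]{ST}. The constant below is the one given in
its proof, after rescaling $f$ by $\sqrt{3/2}$.

\begin{lemma}[Simon--Topping]\label{balls}
Under the assumptions above, $S\subseteq B\times(0,T)$.
\end{lemma}

Since $\overline B$ is compact, it follows that for $(x,t)\in S$ there is a
minimising $g(t)$-geodesic from $p$ to $x$, and that it lies in $B$.

Perelman's lower bound for $\Box d$ \cite[Lemma 8.3(a)]{Pe} degenerates near $p$.
We avoid this by using
\[
\td(x,t):=\sqrt{d^2(x,t)+2nt}.
\]
The next proof is Perelman's, with energy in place of length.

\begin{lemma}\label{dist}
Near any $(x_0,t_0)\in S$ there is a smooth function $D\ge\td$ such that, at
$(x_0,t_0)$,
\[
D=\td,\qquad|\nabla D|\le1,\qquad\Box D\ge-4(n-1)f(t_0).
\]
\end{lemma}

\begin{proof}
Let $K=f(t_0)$ if $n\ge2$, and $K=0$ if $n=1$. Let $c:[0,1]\to B$ be a minimising
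$g(t_0)$-geodesic from $p$ to $x_0$, of constant speed $\ell=d(x_0,t_0)\ge0$. Put
$a=(1+K\ell)^{-1}$ and $\chi(u)=\min\{u/a,1\}$. Extend each small $v\in T_{x_0}\M$
to a parallel field $v(u)$ along $c$, and define
\[
E(\exp_{x_0}v,t):=\int_0^1\Big|\partial_u\exp_{c(u)}\big(\chi(u)v(u)\big)
\Big|^2_{g(t)}\,du,
\]
where parallel transport and $\exp$ refer to $g(t_0)$. Then $E$ is smooth near
$(x_0,t_0)$, and $E\ge d^2$ with equality at $(x_0,t_0)$. At that point, the
variation formulae for energy and the Ricci flow equation give
\[
|\nabla E|=2\ell,\qquad
\Delta E=2\int_0^1\big(n\chi'^2-\chi^2\Ric(c',c')\big),\qquad
\partial_tE=-2\int_0^1\Ric(c',c').
\]
Since $\int\chi'^2=1/a$ and $\int(1-\chi^2)=2a/3$, the bound \eqref{ric} yields
\[
\Box E\ge-\frac{2n}a-2(n-1)aK^2\ell^2\ge-2n-(4n-2)K\ell.
\]
Take $D=\sqrt{E+2nt}$. At $(x_0,t_0)$ we have $|\nabla D|=\ell/D\le1$ and
\[
2D\,\Box D=\Box E+2n+2|\nabla D|^2\ge-(4n-2)K\ell.
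\]
Hence $\Box D\ge-(2n-1)K\ge-4(n-1)f(t_0)$.
\end{proof}

\section{The critical case}\label{sec:crit}

A potential of size $q^2$ can sustain a front of width $1/q$ moving at speed
comparable to $q$. If $q$ is not integrable, such a front can arrive from infinity
in an arbitrarily short time.

\begin{proposition}\label{front}
Let $q>0$ and $h$ be smooth on $(0,\infty)$, with $q'\le0$, $\int_0^1q=\infty$ and
$h'+q^2\ge0$. Given $t_1,\delta>0$, there are a smooth function $\ph$ and a
continuous function $L$ on $\R^n\times[0,\infty)$ such that
\[
\ph(\cdot,0)=0,\qquad\ph\le e^h,\qquad L\le h'+q^2,\qquad\Box\ph\le L\ph,
\]
but $\ph(0,t_1)>e^{h(t_1)-\delta}$.
\end{proposition}

\begin{proof}
Let $\psi(z)=e^{-1/z}$ for $z>0$, and $\psi(z)=0$ for $z\le0$. For $z=1/u>0$,
\[
\frac{\psi'-\psi''}{\psi}=u^2+2u^3-u^4\le3u^2-\tfrac12u^4\le\tfrac92,
\]
so $\psi'-\psi''\le9\psi$ on $\R$. Put $k=q/3$. For a constant $A>0$, let
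$y(x,t):=x_1+A+\int_{t_1}^tk$, and for $t>0$ define
\[
\ph:=e^{h}\,\psi(ky),\qquad L:=(h'+q^2)\min\{1,(1+y)_+\}.
\]
As $t\searrow0$ we have $y\to-\infty$, locally uniformly in $x$. Thus $\ph$ and
$L$, extended by zero to $t=0$, vanish on a neighbourhood of $\R^n\times\{0\}$, and
have the stated regularity. The bounds $\ph\le e^h$ and $L\le h'+q^2$ are clear.

Now $k'\le0$ and $\psi'\ge0$, and $\psi'(ky)=0$ unless $y>0$. Therefore
\[
\Box\big(\psi(ky)\big)=(k'y+k^2)\psi'-k^2\psi''\le k^2(\psi'-\psi'')\le q^2\psi.
\]
So $\Box\ph\le(h'+q^2)\ph=L\ph$. Finally,
$\ph(0,t_1)=\exp\big(h(t_1)-1/(Ak(t_1))\big)$, and we take $A$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}]
Take $h=\beta r^2t^{-1}$, $q=\hb^{1/2}rt^{-1}$ and $\delta=\hb r^2t_1^{-1}$ in
Proposition \ref{front}, noting that $h'+q^2=(\hb-\beta)r^2t^{-2}\ge0$.
\end{proof}

\begin{remark}
The same examples, with the parameter $\rho$ of \cite[Theorem 4.4]{Fl} in place of
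$r$, contradict that theorem. The gap is at the end of the proof of
\cite[Claim 4.4.2]{Fl}. There, $t_0$ is a time at which $\ph$ attains its maximum
over the balls of radius $r-4(n-1)F(t)$. The bound $\ph(\cdot,t_0)\le1$ is then
obtained only on the ball of radius $r-\rho-4(n-1)F(t_0)$, which need not contain
the maximum point. The earlier result \cite[Theorem 4.1]{Fl} is unaffected, and we
recover it in Remark \ref{recover}.
\end{remark}

\section{Main result}\label{sec:main}

We now prove the general estimate, keeping the notation $B$, $F$, $S$, $\td$ of
\S\ref{sec:dist}.

\begin{theorem}\label{main}
Suppose that $B\Subset\M$ and that \eqref{ric} holds. Let $h\in C^1((0,T))$, let
$q:(0,T)\to[0,\infty)$ be continuous, non-increasing and integrable near $0$, and
write $Q(t):=\int_0^tq$. Let $\ph,L$ be continuous on $\M\times[0,T)$, with
$\ph(\cdot,0)\le0$ on $B$. Assume that on $S$,
\[
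\ph\le e^h,\qquad L\le h'+q^2,\qquad
\Box\ph\le L\ph\ \text{ in the barrier sense where }\ph>0.
\]
Then
\[
\ph(x,t)\le\exp\Big(h(t)-\frac{s^2}{4t}\Big)
\]
at every $(x,t)\in\M\times(0,T)$ for which
$s:=r-4(n-1)F(t)-2Q(t)-\td(x,t)$ is positive.
\end{theorem}

\begin{proof}
For $\lambda>0$, define
\[
R(t):=r-4(n-1)F(t)-2Q(t)-\lambda t,\qquad
w:=\exp\big(h+(\lambda+q)(\td-R)\big).
\]
We will show that $\ph\le w$ on $S$. This is enough. Indeed, a point $(x,t)$ with
$s>0$ lies in $S$, and the choice $\lambda=s/2t$ gives $\td-R=-s/2$ there, so that
$\log w\le h-\lambda s/2=h-s^2/4t$.

Suppose that $\ph>w$ at some point of $S$ with time coordinate $t_1$. Choose
$\Lambda>\max_{\overline B\times[0,t_1]}L$, and let $m>0$ be the supremum of
$Z:=e^{-\Lambda t}(\ph-w)$ over $S\cap\{t\le t_1\}$. Since $\ph\le e^h$,
\begin{equation}\label{inside}
\td<R\qquad\text{at every point of $S$ where }Z>0.
\end{equation}

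\medskip\noindent\textbf{Step 1 -- The supremum is attained.}
By Lemma \ref{balls}, $m$ is finite and some maximising sequence $(x_j,t_j)$
converges to a point $(x_0,t_0)\in\overline B\times[0,t_1]$. As $w>0$, we have
$\ph(x_0,t_0)>0$, so $t_0>0$. The minimising $g(t_j)$-geodesics from $p$ to $x_j$
lie in $\overline B$, where $g(t_j)\to g(t_0)$ uniformly. Together with
\eqref{inside}, this gives
\[
\td(x_0,t_0)\le\liminf_{j\to\infty}\td(x_j,t_j)\le R(t_0).
\]
Hence $(x_0,t_0)\in S$ and $Z(x_0,t_0)=m$.

\medskip\noindent\textbf{Step 2 -- The maximum principle.}
Take $D$ from Lemma \ref{dist}. By \eqref{inside}, $\td\le D<R$ on a neighbourhood
of $(x_0,t_0)$, which therefore lies in $S$. Put
\[
k:=\lambda+q(t_0),\qquad W:=\exp\big(h+k(D-R)\big).
\]
Since $q$ is non-increasing and $\td-R<0$, we have $w\le W$ in this neighbourhood
for $t\le t_0$, with equality at $(x_0,t_0)$. At that point,
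\begin{align*}
\frac{\Box W}{W}&=h'+k(\Box D-R')-k^2|\nabla D|^2\\
&\ge h'+k(2q+\lambda)-k^2\;=\;h'+kq\;\ge\;h'+q^2\;\ge\;L.
\end{align*}
Given $\eps>0$, take a barrier $\Phi$ for $\ph$ at $(x_0,t_0)$ as in Definition
\ref{def}. At nearby points with $t\le t_0$ we have
$e^{-\Lambda t}(\Phi-W)\le Z\le m$, with equality at $(x_0,t_0)$. So at that point,
\[
0\le\Box(\Phi-W)-\Lambda(\Phi-W)\le(L-\Lambda)(\ph-w)+\eps.
\]
As $L<\Lambda$ and $\ph>w$ there, this is impossible for small $\eps$.
\end{proof}

\begin{remark}\label{recover}
Suppose, as in \cite[Theorem 4.1]{Fl}, that $\ph\le1$ and
$L\le\alpha t^{-(1+\theta)}$ on $S$, with $\theta\in[\frac12,1)$, and let
$0<\rho<r$. Take $h=0$ and $q=\sqrt\alpha\,t^{-(1+\theta)/2}$. If
\[
t\le\frac{\rho^2}{32n}\qquad\text{and}\qquad
\alpha t^{1-\theta}\le2^{-8}(1-\theta)^2\rho^2,
\]
then $\sqrt{2nt}\le\rho/4$ and $2Q(t)\le\rho/4$. So on
$B_{g(t)}(p,r-\rho-4(n-1)F(t))$ we have $s\ge\rho/2$, and hence
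$\ph\le\exp(-\rho^2/16t)$. This is the conclusion of that theorem, with $1/16$ in
place of its constant $2^{-10}(1-\theta)^2/\theta$.
\end{remark}

It remains to specialise to powers of $t$.

\begin{proof}[Proof of Theorem \ref{powers}]
We will choose $\hT<1$, so we may assume $T\le1$, and then $\gamma\ge0$. Apply
Theorem \ref{main} with $f=q=\sqrt\alpha\,t^{-\gamma/2}$. At $x=p$,
\[
s=r-\frac{(8n-4)\sqrt\alpha}{2-\gamma}\,t^{1-\gamma/2}-\sqrt{2nt}.
\]
Since $2\hb^{1/2}<1$, we have $s\ge2\hb^{1/2}r$ up to a time
$\hT(n,\alpha,\gamma,r,\hb)>0$. For these times, $s^2/4t\ge\hb r^2t^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{repairs}]
Let $b=\frac12(\hb+\frac14)$. We use Theorem \ref{powers} with $b$ in place of
$\hb$, and may again assume $T\le1$ and $\gamma\ge0$.

For (i), take $h=\alpha t^{1-\gamma}$, so that $L\le h'+2\alpha t^{-\gamma}$. We
obtain $\ph(p,t)\le\exp(\alpha t^{1-\gamma}-br^2t^{-1})$. This suffices once
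$\alpha t^{2-\gamma}\le(b-\hb)r^2$.

For (ii), take $h=\log\Lambda$ if $\beta\ge0$, and $h=\beta r^2t^{-1}$ if
$\beta<0$. In both cases $\ph\le e^h$ and $h'\ge0$, so
$L\le h'+\max\{\alpha,\Lambda\}t^{-\gamma}$. Also
$h\le\log\Lambda+\beta r^2t^{-1}$. We obtain
$\ph(p,t)\le\Lambda\exp\big(-(b-\beta)r^2t^{-1}\big)$, which gives \eqref{concl}
once $t\log\Lambda\le(b-\hb)r^2$.
\end{proof}

\begin{thebibliography}{KPP37}

\bibitem[Chu99]{Ch} S.-Y. Chung, \emph{Uniqueness in the Cauchy problem for the
heat equation}, Proc. Edinburgh Math. Soc. \textbf{42} (1999).

\bibitem[CK94]{CK} S.-Y. Chung and D. Kim, \emph{An example of nonuniqueness of the
Cauchy problem for the heat equation}, Comm. Partial Differential Equations
\textbf{19} (1994).

\bibitem[Dav87]{Da} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds
on heat kernels}, Amer. J. Math. \textbf{109} (1987).

\bibitem[Fer03]{Fe} E. Ferretti, \emph{Uniqueness in the Cauchy problem for
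parabolic equations}, Proc. Edinburgh Math. Soc. \textbf{46} (2003).

\bibitem[Flo26]{Fl} L. Flower, \emph{A sharp local maximum principle for Ricci
flow}, arXiv:2611.37233, version dated 27 November 2026.

\bibitem[KPP37]{KPP} A. Kolmogorov, I. Petrovskii and N. Piskunov, \emph{\'Etude de
l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son
application \`a un probl\`eme biologique}, Bull. Univ. Moscou S\'er. A \textbf{1}
(1937).

\bibitem[LT22]{LT} M.-C. Lee and L.-F. Tam, \emph{Some local maximum principles
along Ricci flows}, Canad. J. Math. \textbf{74} (2022); arXiv:2005.03189.

\bibitem[Per02]{Pe} G. Perelman, \emph{The entropy formula for the Ricci flow and
its geometric applications}, arXiv:math/0211159.

\bibitem[ST22]{ST} M. Simon and P. M. Topping, \emph{Local control on the geometry
in 3D Ricci flow}, J. Differential Geom. \textbf{122} (2022); arXiv:1611.06137.

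\end{thebibliography}

\end{document}
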